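\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\D}{\mathbb{D}}
\newcommand{\bd}{\partial \D}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Emu}{\widehat{\mathbb{E}}}
\newcommand{\bfa}{\bm{\alpha}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dsig}{\,\mathrm{d}\sigma}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\hdim}{\dim_H}

\begin{document}

\title{A Short Proof of the Dimension Formula for the Spectral Measure of the Circular $\beta$ Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof that the spectral measure of the Circular $\beta$-Ensemble has exact Hausdorff dimension $1-2/\beta$ for $\beta \geq 2$, in the general setting of rotationally invariant Verblunsky coefficients considered by Alberts and Normand. The proof uses the Fej\'er kernel and one moment inequality, and needs neither the Jitomirskaya-Last inequalities nor second kind polynomials. It yields a formula for the dimension that holds without moment assumptions. The theorem of Alberts and Normand needs an additional condition on coefficients very close to the unit circle, and the formula identifies the necessary and sufficient one.
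\end{abstract}

\section{Introduction}

\subsection{Circular $\beta$ ensemble}

The Circular $\beta$-Ensemble consists of $n$ random points of the unit circle $\bd$ with joint density proportional to $\prod_{i<j}|z_i-z_j|^{\beta}$. It can be built from orthogonal polynomials on the unit circle (OPUC). If $\mu$ is a probability measure on $\bd$ with infinite support, its orthonormal polynomials satisfy $\varphi_0=1$ and the Szeg\H{o} recurrence
\begin{equation}\label{eq:szego}
\sqrt{1-|\alpha_k|^2}\;\varphi_{k+1}(z)=z\varphi_k(z)-\overline{\alpha_k}\,\varphi_k^*(z),
\qquad \varphi_k^*(z)=z^k\,\overline{\varphi_k(1/\overline z)}.
\end{equation}
The numbers $\alpha_k \in \D$ are the \textbf{Verblunsky coefficients} of $\mu$, and every sequence $\bfa=(\alpha_0,\alpha_1,\ldots)$ in the open disk $\D$ comes from exactly one such measure \cite[Theorems 1.5.2 and 1.7.11]{Simon1}.

Take the $\alpha_k$ independent and rotationally invariant, with $|\alpha_k|^2$ of law $\operatorname{Beta}(1,\beta(k+1)/2)$, and let $\eta$ be an independent uniform point of $\bd$. By the work of Killip and Nenciu \cite{KN}, the zeros of $z\varphi_{n-1}-\eta\varphi_{n-1}^*$ then form a Circular $\beta$-Ensemble for every $n$. The corresponding random measure $\mu$ is called the \textbf{spectral measure of the Circular $\beta$-Ensemble}.

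\subsection{Results}

We work under the hypotheses of Alberts and Normand \cite{AN}, which include the example above.

\begin{assumption}\label{as:rot}
The $\alpha_k$ are independent random points of $\D$, each with a rotationally invariant law.
\end{assumption}

\begin{assumption}\label{as:mom}
For some $\beta\geq2$, we have $\E[|\alpha_k|^2]\sim 2/(\beta k)$ and $\E[|\alpha_k|^3]=o(1/k)$.
\end{assumption}

\subsubsection{The dimension $1-2/\beta$}

\begin{definition}
We say that $\mu$ has \textit{exact Hausdorff dimension} $d$ if $\mu(G)=1$ for some Borel set $G$ with $\hdim G=d$, while $\mu(S)=0$ for every Borel set $S$ with $\hdim S<d$.
\end{definition}

\begin{theorem}\label{th:main}
Under Assumptions \ref{as:rot} and \ref{as:mom}, the following hold with probability one.
\begin{enumerate}[(i)]
\item If $\beta=2$, or if $\sup_k|\alpha_k|<1$, then $\mu$ has exact Hausdorff dimension $1-2/\beta$.
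\item More precisely, for $\beta>2$ the measure $\mu$ has exact Hausdorff dimension $1-2/\beta$ if and only if
\begin{equation}\label{eq:Ln}
L_n:=\sum_{k<n}\one{|\alpha_k|>1/2}\log\frac{1}{1-|\alpha_k|^2}=o(\log n).
\end{equation}
\end{enumerate}
\end{theorem}

The supremum in (i) may be random. It is almost surely less than $1$ whenever $\sum_k\E[|\alpha_k|^q]<\infty$ for some $q>0$, because then $\alpha_k\to0$ almost surely. For the Circular $\beta$-Ensemble one can take $q=3$.

Theorem \ref{th:main} is the main theorem of \cite{AN} with a necessary correction. Theorem 1.4 of that paper (we refer throughout to its arXiv version) asserts the dimension $1-2/\beta$ under Assumptions \ref{as:rot} and \ref{as:mom} alone. In that form it is false for every $\beta>2$: Section \ref{sec:example} gives an example in which the dimension is zero. The gap is in the truncation of \cite[Section 4.2]{AN}, which infers $\sup_k|\alpha_k|<1$ from the convergence of $\alpha_k$ to zero in probability. Part (i) covers every case in which that truncation applies, and part (ii) proves the asserted conclusion in every case in which it is true.

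The formula $1-2/\beta$ is due to Simon \cite[Theorem 12.7.7]{Simon2}, under somewhat different hypotheses, following work of Kiselev, Last and Simon \cite{KLS} on Schr\"odinger operators. Both his proof and that of \cite{AN} rest on the Jitomirskaya-Last inequalities \cite{JL} and the Rogers-Taylor theory of local dimensions. They therefore need the growth rates of two families of polynomials, of the first and second kind, at a $\mu$-typical point. Simon obtains them from Kotani-Ushiroya theory. Alberts and Normand construct the conditional law of $\bfa$ given the point, couple it with the original law, and analyze a product of transfer matrices.

For the Beta distributed coefficients there is a third route. Chhaibi and Najnudel \cite{CN} identified $\mu$ with normalized Gaussian multiplicative chaos, whose dimension was already known for $\beta>2$, and Lambert and Najnudel \cite{LN} gave a more elementary proof of this identification in that range. As noted in \cite{LN}, the identification is not expected to hold for other laws of the coefficients.

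\subsubsection{A formula for arbitrary moduli}

We deduce Theorem \ref{th:main} from a statement that involves no moments. Put
\[
h_n=\prod_{k<n}(1-|\alpha_k|^2),\qquad D_n=\sum_{k<n}h_k .
\]
Indices start at $0$, so $1=h_0\geq h_1\geq\cdots$ and $D_n\geq1$ for $n \geq 1$.

\begin{theorem}\label{th:formula}
Under Assumption \ref{as:rot}, with probability one $\mu$ has exact Hausdorff dimension
\[
d=\liminf_{n\to\infty}\frac{\log D_n}{\log n}.
\]
\end{theorem}

We have not found this formula in the literature. Its proof smooths $\mu$ with the Fej\'er kernel. Since the kernel is the squared modulus of a polynomial, the smoothed measure is bounded below in terms of $\sum_{k<n}|\varphi_k|^2$. This gives the upper bound on the dimension. Since the kernel has degree $n-1$, it cannot distinguish $\mu$ from the measure with density $|\varphi_{n-1}|^{-2}$. This gives the lower bound, and is what removes the need for second kind polynomials. A single inequality controls the moments of both quantities, and it holds for all moduli $|\alpha_k|<1$, so nothing has to be truncated. The only facts about OPUC that we use are \eqref{eq:szego} and the Bernstein-Szeg\H{o} approximation, both of which are also used in \cite{AN,CN,LN}.

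Several ingredients come from earlier work. The martingale $|\varphi_n|^{-2}$ and the size-biasing identity of Lemma \ref{lem:bias} are in \cite[Section 3.3]{AN}, and we reprove them. Size-biasing and moments of order close to one go back to the work of Kahane and Peyri\`ere \cite{KP} on cascades. Lemma \ref{lem:cover} starts from the classical variational bound for the Christoffel function, and the principle that slow growth of one generalized eigenfunction forces singularity appears in Kiselev and Last \cite[Theorem 1.1]{KL}. Comparing two measures with the same moments, as in Lemma \ref{lem:mass}, is in the spirit of the Chebyshev-Markov-Stieltjes inequalities. Finally, \eqref{eq:LM} is a special case of a Lebedev-Milin inequality \cite[Chapter 5]{Duren}.

\subsection{Outline}

Section \ref{sec:OPUC} proves two deterministic lemmas and Section \ref{sec:random} proves the moment bounds. Section \ref{sec:dim} derives both theorems and ends with the counterexample. The large deviations principle of \cite{AN} is a separate result and is not treated here.

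\section{Deterministic Estimates for OPUC}\label{sec:OPUC}

Let $\sigma$ be the uniform probability measure on $\bd$. Distances on $\bd$ are measured by arc length, and $B(z,r)$ is the open arc of radius $r$ about $z$. For $z\in\bd$ write
\[
w_n(z)=|\varphi_n(z)|^{-2},\qquad K_n(z)=\sum_{k<n}|\varphi_k(z)|^2 .
\]

\subsection{The Bernstein-Szeg\H{o} Approximation}

On $\bd$ we have $|\varphi_k^*|=|\varphi_k|$. Hence \eqref{eq:szego} shows by induction that $\varphi_k$ has no zeros there, and that
\begin{equation}\label{eq:rec}
w_{k+1}(z)=w_k(z)\,\frac{1-|\alpha_k|^2}{|1-\alpha_kb_k(z)|^2},\qquad b_k(z)=\frac{z\varphi_k(z)}{\varphi_k^*(z)}\in\bd .
\end{equation}
Both $w_k(z)$ and $b_k(z)$ are continuous functions of $(\alpha_0,\ldots,\alpha_{k-1},z)$.

\begin{proposition}[Bernstein-Szeg\H{o} approximation, {\cite[Theorem 1.7.8]{Simon1}}]\label{prop:BS}
For $|\ell|\leq n$ we have $\int z^\ell w_n\dsig=\int z^\ell\dmu$. In particular the $w_n\dsig$ are probability measures, and their weak limit is $\mu$.
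\end{proposition}

\subsection{Smoothing by the Fej\'er Kernel}

For $n\geq1$ and $z,\zeta\in\bd$ define
\[
F_n(z)=\Big|\frac1n\sum_{k<n}z^k\Big|^2,\qquad M_n(\zeta)=\int F_n(z\overline\zeta)\dmu(z).
\]
The Fej\'er kernel $nF_n$ is a trigonometric polynomial of degree $n-1$ with $\int nF_n\dsig=1$. From $F_n(e^{i\theta})=\sin^2(n\theta/2)/(n\sin(\theta/2))^2$ we get
\begin{equation}\label{eq:fejer}
F_n(e^{i\theta})\leq\min\Big\{1,\frac{\pi^2}{n^2\theta^2}\Big\}\ \text{ for }|\theta|\leq\pi,
\qquad
F_n(e^{i\theta})\geq\frac12\ \text{ for }|\theta|\leq\frac2n .
\end{equation}

\begin{lemma}\label{lem:cover}
For $R>0$, the set $\{z\in\bd:K_n(z)\leq R\}$ can be covered by at most $35R$ arcs of length $2/n$.
\end{lemma}

\begin{proof}
Expand the polynomial $z\mapsto n^{-1}\sum_{k<n}(z\overline\zeta)^k$ as $\sum_{k<n}c_k\varphi_k(z)$. By orthonormality $\sum|c_k|^2=M_n(\zeta)$. The polynomial equals $1$ at $\zeta$, so Cauchy-Schwarz gives $1\leq M_n(\zeta)K_n(\zeta)$.

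Let $\zeta_1,\ldots,\zeta_N$ be a maximal family in $\{K_n\leq R\}$ with mutual distances at least $1/n$. The arcs $B(\zeta_i,1/n)$ cover this set. For any $z \in \bd$ and integer $\ell\geq0$, at most two of the $\zeta_i$ have their distance to $z$ in $[\ell/n,(\ell+1)/n)$. Thus, by \eqref{eq:fejer},
\[
\frac NR\leq\sum_iM_n(\zeta_i)=\int\sum_iF_n(z\overline{\zeta_i})\dmu(z)\leq2+2\sum_{\ell\geq1}\frac{\pi^2}{\ell^2}<35. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mass}
For $0<t<1$,
\[
\int\mu\big(B(z,1/n)\big)^t\dmu(z)\leq4\pi\,n^{-t}\int w_{n-1}^{1+t}\dsig .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:fejer}, $\mu(B(z,1/n))\leq2M_n(\zeta)$ for every $\zeta\in B(z,1/n)$. Raise this to the power $t$, average over $\zeta$ in this arc, which has $\sigma$-measure $1/(\pi n)$, and integrate in $z$. Fubini's theorem gives
\begin{align*}
\int\mu\big(B(z,1/n)\big)^t\dmu(z)&\leq\pi n\int(2M_n(\zeta))^t\,\mu\big(B(\zeta,1/n)\big)\dsig(\zeta)\\
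&\leq \pi n\int(2M_n)^{1+t}\dsig\leq4\pi\,n^{-t}\int(nM_n)^{1+t}\dsig .
\end{align*}
By Proposition \ref{prop:BS}, $nM_n$ is the convolution of $w_{n-1}$ with the probability density $nF_n$. So the last integral is at most $\int w_{n-1}^{1+t}\dsig$, by Jensen's inequality.
\end{proof}

\section{Verblunsky Coefficients with Independent Uniform Phases}\label{sec:random}

Under Assumption \ref{as:rot} we may write $\alpha_k=r_k\xi_k$, where the $\xi_k$ are independent, uniform on $\bd$, and independent of the moduli $(r_k)$. \textbf{In this section the moduli $r_k\in[0,1)$ are fixed}, and $\E$ averages over the phases. In particular $h_n$ and $D_n$ are constants.

\subsection{Moments and Size-Biasing}

\begin{lemma}\label{lem:moment}
For each $z\in\bd$, the sequence $w_n(z)$ is a martingale with respect to the filtration generated by $(\alpha_0,\ldots,\alpha_{n-1})$, $n \geq 0$. Moreover, for every $p>0$,
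\[
\E[w_n(z)^p]\leq h_n^{\,p(1-p)} .
\]
\end{lemma}

\begin{proof}
Write $(1-x)^{-p}=\sum_\ell a_\ell(p)x^\ell$, where $a_\ell(p)=\prod_{i<\ell}\frac{p+i}{1+i}$. Since $(p+i)^2\leq(p^2+i)(1+i)$, we have $a_\ell(p)^2\leq a_\ell(p^2)$. By Parseval's identity, for $0\leq r<1$,
\begin{equation}\label{eq:LM}
\int|1-r\zeta|^{-2p}\dsig(\zeta)=\sum_\ell a_\ell(p)^2r^{2\ell}\leq(1-r^2)^{-p^2},
\end{equation}
with equality when $p=1$. Given $\alpha_0,\ldots,\alpha_{k-1}$, the point $\alpha_kb_k(z)$ is uniform on the circle of radius $r_k$. Hence \eqref{eq:rec} gives
\[
\E[w_{k+1}(z)^p\mid\alpha_0,\ldots,\alpha_{k-1}]\leq(1-r_k^2)^{p(1-p)}\,w_k(z)^p,
\]
again with equality when $p=1$. Both claims follow.
\end{proof}

For a function $f$ of $(\bfa,z)$, write $\Emu[f]=\E\int f\dmu$. This is the expectation when $z$ is sampled from $\mu$.

\begin{lemma}\label{lem:bias}
If $f$ is a continuous function of $(\alpha_0,\ldots,\alpha_{n-1},z)$, then $\Emu[f]=\E\int fw_n\dsig$.
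\end{lemma}

\begin{proof}
The moduli are fixed, so $f$ is bounded. By the martingale property, $\E\int fw_N\dsig$ is the same for all $N\geq n$. Let $N\to\infty$, using Proposition \ref{prop:BS} and bounded convergence.
\end{proof}

\subsection{Estimates at a Typical Point}

\begin{proposition}\label{prop:key}
For $0<t<1$ and $n=2^j$,
\[
\Emu\Big[\big(D_n\,\mu(B(z,1/n))\big)^t\Big]\leq4\pi(j+1)\,n^{t^2},
\qquad
\Emu\Big[\big(K_n(z)/D_n\big)^t\Big]\leq(j+1)\,n^{t^2}.
\]
\end{proposition}

\begin{proof}
For the first bound, choose $m\in\{1,\ldots,n\}$ to maximize $mh_{m-1}$. Then $mh_{m-1}\geq h_0=1$, so $h_{m-1}\geq1/n$. Also $D_n\leq mh_{m-1}\sum_{k=1}^n1/k\leq(j+1)\,mh_{m-1}$. Since $B(z,1/n)\subset B(z,1/m)$, Lemmas \ref{lem:mass} and \ref{lem:moment} give
\[
\Emu\big[\mu(B(z,1/n))^t\big]\leq4\pi\,(mh_{m-1})^{-t}\,h_{m-1}^{-t^2}\leq4\pi\Big(\frac{j+1}{D_n}\Big)^tn^{t^2}.
\]

For the second bound, let $1\leq m\leq n$ be arbitrary and put $T_m=\sum_{k=m}^{2m-1}w_k^{-1}$. By Lemma \ref{lem:bias}, for every $k\geq m$,
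\[
\Emu[w_k^{-1}w_m^{1-t}]=\E\int w_m^{1-t}\dsig=\Emu[w_m^{-t}],
\]
and by Lemma \ref{lem:moment} this common value is at most $h_m^{t(1-t)}$. H\"older's inequality then gives
\[
\Emu[T_m^t]\leq\Emu[T_mw_m^{1-t}]^{t}\;\Emu[w_m^{-t}]^{1-t}\leq m^th_m^{t(1-t)}=m^{t^2}(mh_m)^{t(1-t)}\leq n^{t^2}D_n^t ,
\]
where we used $mh_m\leq D_n$ and $D_n\geq1$. Finally $K_n=1+T_1+T_2+T_4+\cdots+T_{n/2}$ is a sum of $j+1$ terms, and $x\mapsto x^t$ is subadditive.
\end{proof}

\section{Almost Sure Dimension}\label{sec:dim}

\subsection{Arbitrary Moduli}

\begin{proof}[Proof of Theorem \ref{th:formula}]
In this proof $n$ runs over the powers of two. This does not change the lower limit defining $d$, because $D_n$ is increasing. Multiply the bounds of Proposition \ref{prop:key} by $n^{-2t^2}$ and sum over $n$. We find that almost surely, for all rational $t\in(0,1)$,
\[
\int\sum_{n}\bigg[\Big(\frac{D_n\,\mu(B(z,1/n))}{n^{2t}}\Big)^t+\Big(\frac{K_n(z)}{n^{2t}D_n}\Big)^t\bigg]\dmu(z)<\infty .
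\]
This is a Borel condition on $\bfa$ that holds almost surely for every choice of the moduli. By Fubini's theorem it also holds almost surely for random moduli. Fix such an $\bfa$, and let $G_{t,N}$ be the set of $z \in \bd$ such that
\begin{equation}\label{eq:good}
\mu\big(B(z,1/n)\big)\leq n^{2t}/D_n\quad\text{and}\quad K_n(z)\leq n^{2t}D_n\qquad\text{for all }n\geq N .
\end{equation}
The terms of a convergent series tend to zero, so $G_t=\bigcup_NG_{t,N}$ has $\mu$-measure one.

\smallskip
\textit{Upper bound.} There are infinitely many $n\geq N$ with $D_n\leq n^{d+t}$. For each of them, Lemma \ref{lem:cover} covers $G_{t,N}$ by at most $35n^{d+3t}$ arcs of length $2/n$. Hence $\hdim G_t\leq d+3t$. The set $G=\bigcap_tG_t$ therefore satisfies $\mu(G)=1$ and $\hdim G\leq d$.

\smallskip
\textit{Lower bound.} Let $S$ be a nonempty Borel set with $\hdim S<d$, and choose $t$ so that $s=d-3t>\hdim S$. Suppose that an arc $I$ contains a point $z\in G_{t,N}$, and take $n$ with $|I|<1/n\leq2|I|$. If $I$ is short enough, then $n\geq N$ and $D_n\geq n^{d-t}$, so \eqref{eq:good} gives
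\[
\mu(I)\leq\mu\big(B(z,1/n)\big)\leq n^{-s}\leq(2|I|)^s .
\]
The set $S$ can be covered by arcs $I_i$ with $\sum_i|I_i|^s$ arbitrarily small. Thus $\mu(S\cap G_{t,N})=0$ for every $N$, and so $\mu(S)=0$. In particular $\hdim G=d$.
\end{proof}

\subsection{Decaying Moduli}

\begin{proof}[Proof of Theorem \ref{th:main}]
The variables $|\alpha_k|^2$ and $|\alpha_k|^3$ have variance at most $\E[|\alpha_k|^2]=O(1/k)$. Since $\sum_{k\geq2}1/(k\log^2k)<\infty$, Kolmogorov's strong law shows that their centered partial sums are $o(\log n)$. So almost surely
\begin{equation}\label{eq:slln}
\sum_{k<n}|\alpha_k|^2=\Big(\frac2\beta+o(1)\Big)\log n,\qquad\sum_{k<n}|\alpha_k|^3=o(\log n).
\end{equation}
For $0\leq r<1$ we have $|r^2+\one{r\leq1/2}\log(1-r^2)|\leq2r^3$, and therefore
\[
h_n=n^{-2/\beta+o(1)}\,e^{-L_n}.
\]
As $L_n\geq0$, it follows that $D_n\leq n^{1-2/\beta+o(1)}$. The dimension $d$ given by Theorem \ref{th:formula} thus satisfies $0\leq d\leq1-2/\beta$, which settles the case $\beta=2$.

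If \eqref{eq:Ln} holds, then $D_n\geq nh_n=n^{1-2/\beta+o(1)}$, so $d=1-2/\beta$. If $\sup_k|\alpha_k|<1$, then $L_n\leq C\sum_{k<n}|\alpha_k|^3$ for a finite random $C$, and \eqref{eq:Ln} follows from \eqref{eq:slln}. This proves (i) and the sufficiency in (ii).

If \eqref{eq:Ln} fails, there is a $\delta>0$ such that $L_n\geq\delta\log n$ for infinitely many $n$. For these $n$ and $N=\lceil n^{1+\delta}\rceil$,
\[
D_N\leq D_n+Nh_n\leq n^{1-2/\beta+o(1)} .
\]
Hence $d\leq(1-2/\beta)/(1+\delta)$, which is less than $1-2/\beta$ when $\beta>2$.
\end{proof}

\subsection{An Example of Dimension Zero}\label{sec:example}

We finish by showing that Assumptions \ref{as:rot} and \ref{as:mom} alone do not force the dimension $1-2/\beta$. The verification does not use the theorems above. Fix $\beta>2$, let $p_k=1/((k+3)\log(k+3))$, and take the $\alpha_k$ independent and rotationally invariant with
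\[
|\alpha_k|^2=
\begin{cases}
1-e^{-3(k+1)^2}&\text{with probability }p_k,\\
2/(\beta(k+3))&\text{with probability }1-p_k .
\end{cases}
\]
Assumption \ref{as:mom} holds because $p_k=o(1/k)$. Since $\sum p_k=\infty$, the first alternative almost surely occurs infinitely often, so $h_n\leq e^{-3n^2}$ for infinitely many $n$.

By \eqref{eq:szego}, the polynomial $\Phi_n=h_n^{1/2}\varphi_n$ is monic, and $\int|\Phi_n|^2\dmu=h_n$. Let $U_n$ be the union of the disks of radius $e^{-n}$ about its $n$ zeros. Outside $U_n$ we have $|\Phi_n|^2\geq e^{-2n^2}$, so Markov's inequality gives $\mu(U_n)\geq1-e^{-n^2}$ for infinitely many $n$. Hence $\limsup_nU_n$ has $\mu$-measure one. This set has Hausdorff dimension zero, because $\sum_nne^{-sn}<\infty$ for every $s>0$.

\begin{thebibliography}{99}

\bibitem{AN}
T. Alberts and R. Normand.
Dimension results for the spectral measure of the circular $\beta$ ensembles.
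\textit{Ann. Appl. Probab.} 32 (2022), 4642--4680. arXiv:1912.07788.

\bibitem{CN}
R. Chhaibi and J. Najnudel.
On the circle, Gaussian multiplicative chaos and Beta ensembles match exactly.
\textit{J. Eur. Math. Soc.} 28 (2026), 1--77.

\bibitem{Duren}
P. L. Duren.
\textit{Univalent Functions}. Springer, 1983.

\bibitem{JL}
S. Jitomirskaya and Y. Last.
Power-law subordinacy and singular spectra. I. Half-line operators.
\textit{Acta Math.} 183 (1999), 171--189.

\bibitem{KP}
J.-P. Kahane and J. Peyri\`ere.
Sur certaines martingales de Benoit Mandelbrot.
\textit{Adv. Math.} 22 (1976), 131--145.

\bibitem{KN}
R. Killip and I. Nenciu.
Matrix models for circular ensembles.
\textit{Int. Math. Res. Not.} (2004), no. 50, 2665--2701.

\bibitem{KL}
A. Kiselev and Y. Last.
Solutions, spectrum, and dynamics for Schr\"odinger operators on infinite domains.
\textit{Duke Math. J.} 102 (2000), 125--150.

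\bibitem{KLS}
A. Kiselev, Y. Last and B. Simon.
Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators.
\textit{Comm. Math. Phys.} 194 (1998), 1--45.

\bibitem{LN}
G. Lambert and J. Najnudel.
Subcritical multiplicative chaos and the characteristic polynomial of the C$\beta$E.
arXiv:2407.19817.

\bibitem{Simon1}
B. Simon.
\textit{Orthogonal Polynomials on the Unit Circle. Part 1: Classical Theory}.
American Mathematical Society, 2005.

\bibitem{Simon2}
B. Simon.
\textit{Orthogonal Polynomials on the Unit Circle. Part 2: Spectral Theory}.
American Mathematical Society, 2005.

\end{thebibliography}

\end{document}
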